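# Regression Rank Scores Are Distribution-Free in Finite Samples: Exact Gene-Level Tests for Rare Variants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantile rank tests of gene-level association are calibrated by Gaussian limits. These limits need a correct model for the trait and many carriers of each variant. We prove that for rare variants both requirements can be dropped. Suppose that genotype probabilities are linear in the covariates with unknown coefficients, as in admixed populations. Assign individuals to quantile bins by non-crossing regression rank scores, compute any p-value as if the bins of the carriers were independent, and multiply it by an explicit factor close to one. The result has four properties. (1) It is a valid p-value for every sample size, significance level, trait vector and pattern of linkage disequilibrium, singletons included. (2) The statistic is arbitrary, so quantile weights may be learned from the data. (3) With normal scores, the usual chi-square mixture p-values are valid after a further factor $e$, which is sharp. (4) If the conditional quantiles are estimated consistently, the test attains the power of an oracle that knows the trait distribution and the allele frequencies. The proof rests on a pointwise Poisson approximation inequality that does not depend on the number of cells.

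## 1. Introduction

A gene-level test pools the variants of a gene into one statistic, as in the Burden test and the sequence kernel association test (SKAT; Wu et al., 2011). Wang, Ionita-Laza and Wei (2022) proposed the Integrated Quantile RAnk Test (iQRAT), which replaces residuals by weighted integrals of regression rank scores. It can detect genes that affect only part of the trait distribution.

Their work leaves two questions open. First, the weights that emphasize one tail are omitted for rare variants, because they can inflate the false positive rate. Second, the best weight is unknown, and type I error control with data-driven weights is posed as future work.

Both questions concern the null distribution. The existing theory is a central limit theorem for independent, identically distributed errors (Gutenbrunner et al., 1993). This includes the recent minimax test of Jiang and Wang (2026). Such a theorem says little about a gene with five carriers tested at level $2.5\times10^{-6}$.

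**Rare variants and confounding.** Without covariates, ranks are exactly distribution-free and these difficulties disappear. With covariates they do not. Rare variants cluster by ancestry (Mathieson and McVean, 2012), and ancestry can change the spread of a trait as well as its mean (Sofer et al., 2021).

Finite-sample methods need assumptions that are hard to meet here.

- Exact regression tests require exchangeable errors (Lei and Bickel, 2021; Guan, 2024).
- The finite-sample method of Chernozhukov, Hansen and Jansson (2009) requires a correct quantile model, and removes nuisance parameters by conservative projection.
- Conditional randomization and permutation tests require the law of the genotype given the covariates (Candès et al., 2018; Berrett et al., 2020). That law cannot be estimated for a singleton, and the guarantee under misspecification is additive in the level.
- Conditioning on logistic sufficient statistics (Rosenbaum, 1984) degenerates for continuous covariates.

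Some assumption is unavoidable (Shah and Peters, 2020).

We show that regression rank scores already contain the needed protection. The constraints of the dual quantile regression program balance the covariates exactly across quantile bins. If a variant's frequency is linear in the covariates, its expected copies are therefore spread over the bins in the correct proportions, whatever the coefficients are. Gibbs, Cherian and Candès (2025) used these constraints to obtain coverage for one new observation under linear covariate shifts.

A gene-level test needs more. It needs the joint law of all carriers, with relative error control arbitrarily far in the tail. We obtain this from an upper bound on the ratio of a Poisson multinomial law to its Poisson approximation. Dümbgen and Wellner (2020) bounded this ratio for one cell. For many cells, Roos (1999) bounded the total variation distance, and Han and Niles-Weed (2024) bounded the $\chi^2$ divergence for the related permutation mixtures. Neither distance gives relative error at all levels.

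Section 2 defines the test and Section 3 states the results. Section 4 gives worked examples and Section 5 discusses limitations. All proofs are in the Supplementary Material at the end.

## 2. Methodology

### 2.1 Notations and background

Unit $i=1,\dots,n$ has a trait $Y_i$, covariates $C_i\in\mathbb R^q$ that include an intercept, and a genotype $X_i$ in a finite set $\mathcal X\subset\mathbb R^d$ containing $0$. Let $C$ be the $n\times q$ covariate matrix. Units with $X_i\ne0$ are *carriers*, and $m$ is their number. The null hypothesis is:

> **(H)** Given $(Y,C)$, the genotypes are independent, and $\Pr(X_i=x\mid Y,C)=p_{ix}=C_i^\top\gamma_x$ for unknown vectors $\gamma_x$, $x\in\mathcal X$.

Nothing is assumed about $Y$, or about the dependence among the $d$ variants. The traits may be heteroskedastic, tied, mutually dependent or nonlinear in the covariates.

In the admixture model (Pritchard et al., 2000), haplotype frequencies are linear in the ancestry proportions. Then (H) holds for a gene without effect if the units are haplotypes and these proportions lie in the column span of $C$. It holds for diploid genotypes if the span also contains their pairwise products.

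Put $\mu_x=\sum_ip_{ix}$. Let $\kappa$ be a known number such that
$$p_{ix}\le\kappa\mu_x\qquad\text{for all } i \text{ and all } x\ne0. \tag{1}$$
This is not an extra assumption. One can always take the largest coordinate of any probability vector $r$ in the column span of $C$. That value is at most the largest leverage, because the hat matrix fixes $r$ and has its largest entry on the diagonal. If the covariate rows are centrally symmetric, it is at most $2/n$ for every $q$.

### 2.2 The balanced rank test

Fix quantile levels $0=\tau_0<\dots<\tau_L=1$, and put $\pi_l=\tau_l-\tau_{l-1}$.

**Step 1: Compute non-crossing rank scores.** Maximize $\sum_{l=1}^{L-1}\sum_iY_ia_{il}$ subject to
$$\sum_iC_ia_{il}=(1-\tau_l)\sum_iC_i,\qquad 1=a_{i0}\ge a_{i1}\ge\dots\ge a_{iL}=0 .$$
The choice $a_{il}=1-\tau_l$ is feasible. If the order between successive levels is dropped, this is the program for regression rank scores (Gutenbrunner and Jurečková, 1992). The ordered version is studied by Carlier, Chernozhukov and Galichon (2017). The two agree when the fitted quantiles are strictly ordered at every $C_i$.

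**Step 2: Assign quantile bins.** Put $w_{il}=a_{i,l-1}-a_{il}$. Draw labels $T_i$ with $\Pr(T_i=l\mid Y,C)=w_{il}$, independently of each other and of the genotypes. At a vertex solution, at most $q(L-1)$ labels are actually random. The constraints give the *balance identity*
$$\sum_iC_iw_{il}=\pi_l\sum_iC_i,\qquad l=1,\dots,L. \tag{2}$$
Form the table $N_{xl}=\#\{i:X_i=x,\ T_i=l\}$ for $x\neq0$. Its row totals are the genotype counts.

**Step 3: Compute an ideal p-value.** Under the *ideal law*, the row totals are fixed and the $m$ carriers have independent labels with distribution $\pi$. An *ideal p-value* is a function $P^\circ$ of the table such that, for all row totals and all $u\geq 0$, the ideal probability of $\{P^\circ\le u\}$ is at most $u$. It may also use $(Y,C)$ and auxiliary randomness. Any statistic yields one, by enumeration or by the usual Monte Carlo p-value.

**Step 4: Correct it.** Put
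$$\sigma=\frac{m\kappa}{\min_l\pi_l},\qquad h(s)=\frac{1-s}{1-2s}.$$
Report $\widehat P=\min\{1,h(\sigma)P^\circ\}$ if $\sigma\le1/3$, and $\widehat P=1$ otherwise.

**Remark 1.** Let a centered weight function take the value $c_l$ on bin $l$. Then
$$E(c_{T_i}\mid Y,C)=\sum_{l<L}\{a_{il}-(1-\tau_l)\}(c_{l+1}-c_l).$$
Up to sign, this is the integrated rank score of iQRAT on the grid. Step 3 therefore covers all four of its weights and their Cauchy combination. It also covers a maximum over any class of weights, and weights estimated from the same table.

**Remark 2.** Suppose that a variant has frequencies $tr_i$ and is seen once. As $t\to0$, the label of its carrier has law $\sum_ir_iw_{il}$. This equals $\pi$ for every probability vector $r$ in the span of $C$ if and only if (2) holds. Balance is thus necessary as well as sufficient.

## 3. Finite-sample results

### 3.1 Under the null hypothesis

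**Theorem 1.** *Under (H), for every $n$, $q$, $d$, $(Y,C)$, ideal p-value $P^\circ$ and $\alpha\in(0,1)$,*
$$\Pr(\widehat P\le\alpha\mid Y,C)\le\alpha .$$
*The quantile grid may be chosen after seeing the genotype counts.*

The factor $h(\sigma)=1+\sigma+O(\sigma^2)$ is computed from the data, and no allele frequency is estimated. When $\kappa=O(1/n)$ and the bins are equal, the factor tends to one whenever $Lm=o(n)$.

Theorem 1 follows from (2) and the next inequality. Write $\mathrm{Poi}_\lambda$ for the law of independent Poisson variables with means $\lambda_j$.

**Theorem 2.** *Let $n$ independent units each fall in at most one of finitely many cells, with unit $i$ falling in cell $j$ with probability $p_{ij}$. Let $N$ be the vector of counts. Put $\lambda_j=\sum_ip_{ij}$, discard cells with $\lambda_j=0$, and define*
$$s(\nu)=\sum_j\nu_j\max_i\frac{p_{ij}}{\lambda_j}.$$
*If $s(\nu)\le1/3$, then*
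$$\Pr(N=\nu)\le h\{s(\nu)\}\,\mathrm{Poi}_\lambda(\nu).$$
*Moreover, the total variation distance between the law of $N$ and $\mathrm{Poi}_\lambda$ is at most $3\sum_j\max_ip_{ij}$.*

The first bound requires no smallness of the probabilities and holds however unlikely $\nu$ is. This is why Theorem 1 holds at every level.

For normal scores, simulation can be avoided. Let $Z$ be standard normal with distribution function $\Phi$, and put
$$c_l=E\{Z\mid\tau_{l-1}<\Phi(Z)\le\tau_l\},\qquad S=\sum_iX_ic_{T_i},\qquad V=\sum_iX_iX_i^\top .$$
Let $Q:\mathbb R^d\to\mathbb R$ be a convex function, which may depend on the genotype counts. Define the Gaussian p-value $P_G=\Pr\{Q(W)\ge Q(S)\}$, where $W\sim N(0,V)$ and $S$ is held fixed. For Burden and SKAT statistics this is the chi-square mixture tail computed by the method of Davies (1980). Maxima of such statistics over variant sets are also allowed.

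**Theorem 3.** *$eP_G$ is an ideal p-value. Hence, under (H), the test that rejects when $\sigma\le1/3$ and $e\,h(\sigma)P_G\le\alpha$ has size at most $\alpha$. No constant smaller than $e$ gives an ideal p-value for all grids.*

Common variants may violate $\sigma\le1/3$. Balance still gives an exact, though more conservative, test for them.

**Proposition 1.** *Let $\Pi$ be a fixed distribution on functions $g\geq0$ with $\sum_l\pi_lg(x,l)=1$ for all $x\in\mathcal X$. Under (H), with arbitrary allele frequencies,*
$$\Pr\Big\{\int\prod_{i=1}^ng(X_i,T_i)\,d\Pi(g)\ge1/\alpha\ \Big|\ Y,C\Big\}\le\alpha .$$

### 3.2 Under the alternative hypothesis

Fix $C$ and use $L$ equal bins $B_l$. Let the pairs $(Y_i,X_i)$ be independent. Suppose that $Y_i$ has a continuous distribution function $F_i$, and put $U_i=F_i(Y_i)$. Consider the alternatives
$$\Pr(X_i=x\mid U_i)=p_{ix}\,g_x(U_i),\qquad x\ne0, \tag{3}$$
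where $p_{ix}=C_i^\top\gamma_x$ satisfies (1). Here $g_x$ is the density of a carrier's position in the trait distribution, and $g\equiv1$ is the null hypothesis.

Let $\Pi$ be any prior on such $g$ with $|g_x-1|\le\delta_x\le\delta$. It can describe unknown signs, sparsity and quantile profiles. Let $\bar g_x$ be $g_x$ averaged within bins, and let $T_i^\circ$ be the bin containing $U_i$. With sums over $x\neq0$, put
$$\mu=\sum_x\mu_x,\qquad D=\sum_x\mu_x\delta_x^2,\qquad \eta=\kappa\,E\,\#\{i:T_i\ne T_i^\circ\},$$
$$A=\int\sum_x\mu_x\int_0^1(\sqrt{g_x}-\sqrt{\bar g_x})^2\,du\,d\Pi(g).$$
Thus $D$ bounds the signal strength, $\eta$ measures mislabeling and $A$ measures the loss from binning.

Let $\beta^*$ be the largest $\Pi$-average power of any test with level $\alpha$ given the genotypes, when all $F_i$ and $\gamma_x$ are known. Let $\beta$ be the $\Pi$-average power of the balanced rank test based on
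$$\mathcal B=\int\prod_{i:X_i\ne0}\bar g_{X_i}(T_i)\,d\Pi(g).$$
Here $\bar g_x(l)$ is the value on bin $l$, and $P^\circ$ is the ideal upper tail probability of $\mathcal B$ with ties randomized.

**Theorem 4.** *If $\kappa\mu\le1/2$, then for every $\alpha\in(0,1)$,*
$$\beta\ge\beta^*-(A+2\kappa\mu D)^{1/2}-\{2D(2\eta+\sqrt{L\kappa})\}^{1/2}-3(3+\delta)L\kappa\mu .$$

### 3.3 Asymptotic efficiency

Suppose that $q$ is fixed, the covariates are bounded, and $C^\top C/n$ has a positive definite limit. Then $\kappa=O(1/n)$. Suppose also that the conditional quantiles are linear in $C_i$. Let the densities be uniformly bounded and equicontinuous, and bounded away from zero at each fixed quantile.

For fixed $L$, the regression quantiles are then consistent (Koenker, 2005, Chapter 4). They are strictly ordered with probability tending to one, and $\eta\to0$.

Now let $D$ and $\delta$ be bounded, let $\mu=o(n)$, and let the functions $(g_x-1)/\delta_x$ be uniformly equicontinuous. If $L\to\infty$ slowly enough, all three error terms in Theorem 4 vanish, uniformly in $\alpha$. The test is then asymptotically most powerful against $\Pi$, for allele counts ranging from one to $o(n)$. The quantile model is needed only for this conclusion. It plays no role in validity.

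## 4. Worked examples

**Ranks of ordinary residuals fail.** Take two populations of equal size and equal mean, with the population indicator as a covariate. Suppose that the second is so much more variable that it fills the two outer quartiles of the residuals. A neutral variant private to it satisfies (H).

With labels from the pooled residual ranks, the number of carriers in the outer quartiles always has ideal p-value $2^{-m}$. Nineteen carriers are then certain to reach the level $2.5\times10^{-6}$. Step 1 instead forms quartiles within each population.

**The correction is small.** For $n=500{,}000$, $\kappa=3/n$ and deciles, the factors are:

| Carriers $m$ | 100 | 1,000 | 5,000 |
|---|---|---|---|
| $h(\sigma)$ | 1.006 | 1.068 | 1.75 |

At $\alpha=2.5\times10^{-6}$, the extra factor $e$ in Theorem 3 raises a $\chi_1^2$ critical value by less than 9%.

**A correction of this order is necessary.** Take an intercept only, distinct traits, $L$ equal bins and independent Bernoulli$(\varepsilon)$ genotypes. Pearson's statistic for the carriers' labels converges in law to $(1-\varepsilon)\chi^2_{L-1}$. Its ideal limit is $\chi^2_{L-1}$.

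For the uncorrected lower-tail test, the ratio of size to level tends to $(1-\varepsilon)^{-(L-1)/2}$, as $n\to\infty$ and then $\alpha\to0$. Since $\sigma\to L\varepsilon$, this ratio is about $1+\sigma(L-1)/(2L)$ for small $\varepsilon$.

**Why Lehmann weights fail with Gaussian p-values.** For $\varphi(\tau)=-\log(1-\tau)-1$, the average score in the top bin is $\log(1/\pi_L)$. A singleton lands there with ideal probability $\pi_L$. Its Gaussian p-value is then $2\Phi(\log\pi_L)=o(\pi_L)$ as $\pi_L\to0$, so no constant can repair it. Theorem 1 permits this weight once the ideal law replaces the Gaussian one.

## 5. Discussion

For rare variants, the null law of regression ranks is dominated, up to an explicit factor, by a law free of nuisance parameters. Tail-weighted and adaptive quantile tests can therefore be calibrated exactly under confounding. Validity uses the labels only through (2), so it extends to any balanced labeling, including one built from several traits.

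The results have four limits.

1. Hypothesis (H) models the genotype, whereas the null hypothesis of iQRAT models the trait. Neither contains the other.
2. Independent genotypes exclude close relatives, and ancestry outside the span of $C$ is not controlled.
3. Very small ancestry groups can make $\kappa$ large and reduce the range $\sigma\le1/3$.
4. For common variants we have only Proposition 1, and we do not claim oracle power for it.

## Supplementary Material: proofs

### S.1 Two lemmas on matchings

The first lemma is a classical monotonicity property of monomer–dimer systems (Heilmann and Lieb, 1972). We include its proof.

**Lemma 1.** *Let $v_{ki}\ge0$ for $k$ in a finite set $J$ and $i\in[n]$. Give an injection $f:J\to[n]$ the weight $\prod_kv_{k,f(k)}$, and suppose that the total weight is positive. Let $\theta_i(J)$ be the probability that $i\in f(J)$ under the normalized weights. Then $\theta_i(J\setminus k)\le\theta_i(J)$ for all $k\in J$ and all $i$.*

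*Proof.* Let $Z(J)$ be the total weight and $Z_{-i}(J)$ the weight of injections that miss $i$. We must show that
$$Z_{-i}(J)\,Z(J\setminus k)\le Z(J)\,Z_{-i}(J\setminus k).$$
Take a pair $(f,f')$ counted on the left, and view both as matchings of rows to columns. In their union, column $i$ has no $f$-edge. Its component is therefore either $i$ alone or an alternating path that starts with an $f'$-edge.

This path enters each of its rows by an $f'$-edge, so it avoids row $k$. It leaves each of its rows by an $f$-edge, so it ends at a column. Exchange the two matchings along the path. They still cover $J$ and $J\setminus k$ respectively, and the second now misses $i$.

The exchange preserves the product of the weights, and repeating it recovers $(f,f')$. It is thus a weight-preserving injection into the pairs counted on the right. ∎

Now let each row of $(r_{ki})$ be a probability vector on $[n]$, and put $\rho_k=\max_ir_{ki}$. For a finite set $J$ of rows and $p\in[0,1]^n$, define $s_J=\sum_{k\in J}\rho_k$ and
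$$R_J(p)=e^{\sum_ip_i}\sum_{f:J\to[n]\ \text{injective}}\ \prod_{k\in J}r_{k,f(k)}\prod_{i\notin f(J)}(1-p_i).$$

**Lemma 2.** *If $s_J\le1/3$, then $R_J(p)\le h(s_J)$ for every $p\in[0,1]^n$.*

*Proof.* We use induction on $|J|$. For empty $J$, we have $R_J(p)=\prod_i(1-p_i)e^{p_i}\le1$.

Let $J$ be nonempty and write $s=s_J$. Choose $p$ to maximize $R_J$, and write $R=R_J(p)$. The function $h$ is increasing, so we are done if $R\le h(s-\rho_k)$ for some $k\in J$. Otherwise the induction hypothesis gives
$$R>\sup_{p'}R_{J\setminus k}(p')\qquad\text{for every }k\in J. \tag{4}$$
In particular $R>0$. Let $\theta_i$ be the fraction of $R$ contributed by injections that use $i$.

*First, $\theta_i=p_i$.* Separate the injections that miss $i$ from those that use it. This gives
$$R=e^{p_i}\{(1-p_i)a+b\},$$
where $a,b\ge0$ do not depend on $p_i$ and are not both zero. The derivative in $p_i$ is $e^{p_i}(b-p_ia)$. If $b\ge a$, maximality forces $p_i=1$, and then $\theta_i=1$. If $b<a$, it forces $p_i=b/a$, and then $\theta_i=b/\{(1-p_i)a+b\}=b/a$.

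*Second, $p_i\le2s$.* Let $p^{(i)}$ be $p$ with coordinate $i$ set to zero. Split $b$ according to the row $k$ matched to $i$. After the factor $r_{ki}$ is removed, each remaining term occurs in $R_{J\setminus k}(p^{(i)})$. By (4),
$$b\le\sum_{k\in J}r_{ki}R_{J\setminus k}(p^{(i)})\le sR .$$
Since $p_iR=\theta_iR=e^{p_i}b$, we obtain $p_ie^{-p_i}\le s$. The function $ue^{-u}$ is strictly increasing on $[0,1]$, and $2se^{-2s}\ge s$ for $s\le1/3$. Hence $p_i\le2s<1$.

*Third, remove one row.* Use the weights $v_{ki}=r_{ki}/(1-p_i)$ in Lemma 1. Then $R=Z(J)\prod_i(1-p_i)e^{p_i}$, the same formula holds for $J\setminus k$, and $\theta_i=\theta_i(J)$.

Fix $k\in J$ and put $\theta_i'=\theta_i(J\setminus k)$. An injection of $J$ is an injection of $J\setminus k$ together with a free column for $k$. Since $\theta_i=p_i$ and $\sum_ir_{ki}=1$,
$$\frac{R}{R_{J\setminus k}(p)}=\sum_ir_{ki}\frac{1-\theta_i'}{1-p_i}=1+\sum_ir_{ki}\frac{\theta_i-\theta_i'}{1-p_i}.$$
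The differences $\theta_i-\theta_i'$ are nonnegative by Lemma 1, and they sum to $|J|-(|J|-1)=1$. Writing $\rho=\rho_k$, the induction hypothesis now gives
$$R\le h(s-\rho)\Big(1+\frac{\rho}{1-2s}\Big)=\frac{(1-s+\rho)(1-2s+\rho)}{(1-2s+2\rho)(1-2s)}.$$
This is at most $h(s)$, because
$$(1-s)(1-2s+2\rho)-(1-s+\rho)(1-2s+\rho)=\rho(s-\rho)\ge0.\qquad∎$$

### S.2 Proof of Theorem 2

Put $p_i=\sum_jp_{ij}$, so that $\sum_ip_i=\sum_j\lambda_j$. Given $\nu$, take $\nu_j$ rows for each cell $j$, each equal to $(p_{ij}/\lambda_j)_i$. Call this set of rows $J$. Then $s_J=s(\nu)$.

Each assignment of units to cells with counts $\nu$ corresponds to $\prod_j\nu_j!$ injections of $J$. Hence
$$\Pr(N=\nu)=e^{-\sum_j\lambda_j}\prod_j\frac{\lambda_j^{\nu_j}}{\nu_j!}\;R_J(p)=\mathrm{Poi}_\lambda(\nu)\,R_J(p).$$
Lemma 2 gives the first claim.

The total variation distance equals $E(1-1/R)_+$, where $R$ is the above ratio evaluated at $\nu=N$. For $s\le1/3$,
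$$1-1/h(s)=s/(1-s)\le3s. \tag{5}$$
For $s>1/3$ we have $1\le3s$. So the distance is at most $3E\,s(N)=3\sum_j\max_ip_{ij}$. ∎

### S.3 Proof of Theorem 1

Condition on $(Y,C)$ and fix a grid. The pairs $(X_i,T_i)$ are independent, and unit $i$ falls in cell $(x,l)$, $x\ne0$, with probability $p_{ix}w_{il}$. By (H) and (2), the cell means are
$$\lambda_{xl}=\gamma_x^\top\sum_iC_iw_{il}=\pi_l\mu_x .$$
By (1), $p_{ix}w_{il}/\lambda_{xl}\le\kappa/\pi_l$. Thus $s(\nu)\le\sigma$ for every table $\nu$ with $m$ carriers.

Fix row totals $t=(t_x)$. They determine $m$ and $\sigma$. If $\sigma>1/3$, the test does not reject. Otherwise Theorem 2 gives $\Pr(N=\nu)\le h(\sigma)\mathrm{Poi}_\lambda(\nu)$ for every table with these totals.

Under $\mathrm{Poi}_\lambda$, the row totals are independent Poisson variables with means $\mu_x$. Call their joint law $M$. Given the totals, the table has the ideal law. Therefore
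$$\Pr(\text{totals}=t,\ \widehat P\le\alpha\mid Y,C)\le h(\sigma)\,M(t)\,\frac{\alpha}{h(\sigma)}=\alpha M(t).$$
The law $M$ does not depend on the grid, so a different grid may be used for each $t$. Summing over $t$ completes the proof. ∎

### S.4 Proof of Theorem 3

We use the one-dimensional inequality of Grünbaum (1960): a log-concave random variable $\xi$ satisfies $\Pr(\xi\ge E\xi)\ge1/e$. This is trivial if $\xi$ is constant. Otherwise its survival function $G$ is log-concave and $G(\xi)$ is uniform, so Jensen's inequality gives $\log G(E\xi)\ge E\log G(\xi)=-1$.

Let $x_1,\dots,x_m$ be the carriers' genotypes. Following the idea of Bell and Doksum (1965), realize the ideal law with independent standard normal variables $Z_k$, letting $T_k$ be the bin of $\Phi(Z_k)$. Then $W=\sum_kx_kZ_k$ has law $N(0,V)$, and $E(W\mid T)=S$.

Given $T$, the vector $(Z_k)$ is a Gaussian vector restricted to a box, so its linear images are log-concave. Let $v$ be a subgradient of $Q$ at $S$. Then
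$$\Pr\{Q(W)\ge Q(S)\mid T\}\ge\Pr\{v^\top W\ge v^\top S\mid T\}\ge1/e .$$
It follows that $\Pr\{Q(S)\ge y\}\le e\Pr\{Q(W)\ge y\}$ for every $y$.

The variable $Q(S)$ has finitely many values. Apply the last inequality to the smallest value $y$ with $\Pr\{Q(W)\ge y\}\le u/e$, if there is one. This gives $\Pr(eP_G\le u)\le u$, and Theorem 1 gives the size bound.

For sharpness, take one singleton, $Q(s)=s^2$, and three bins with $\pi_1=\pi_3=1-\Phi(z)$. With ideal probability $2\{1-\Phi(z)\}$, we have $P_G=2\{1-\Phi(c_3)\}$. Mills' expansion gives $c_3=z+1/z+O(z^{-3})$, so $\{1-\Phi(z)\}/\{1-\Phi(c_3)\}\to e$ as $z\to\infty$. ∎

### S.5 Proof of Proposition 1

Here sums over $x$ include $x=0$. By independence, the inequality of arithmetic and geometric means, and (2),
$$E\Big\{\prod_ig(X_i,T_i)\Bigm|Y,C\Big\}=\prod_i\sum_{x,l}p_{ix}w_{il}g(x,l)\le\Big\{\frac1n\sum_{x,l}\mu_x\pi_lg(x,l)\Big\}^n=1 .$$
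Integrate over $\Pi$ and apply Markov's inequality. ∎

### S.6 Proof of Theorem 4

Write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. We use three standard facts:

- total variation is at most $H$;
- $H^2$ is subadditive over product measures;
- $H^2(\mathrm{Poi}_\lambda,\mathrm{Poi}_{\lambda'})\le\sum_j(\sqrt{\lambda_j}-\sqrt{\lambda_j'})^2$.

*Step 1: A surrogate model.* Let $P_g$ be the law of $(U,X)$ under (3). Under the surrogate law $\widetilde P_g$, the genotypes have the same marginal law. Given the genotypes, the $U_i$ are independent, with density $\bar g_x$ for a carrier of $x$ and uniform for a non-carrier.

Put $p_i=\sum_{x\ne0}p_{ix}$, so that $p_i\le\kappa\mu\le1/2$. On $\{X_i=0\}$, the two joint densities are $1-p_i-\sum_{x\ne0}p_{ix}(g_x-1)$ and $1-p_i$. By the Cauchy–Schwarz inequality, their contribution to $H^2$ is at most
$$\frac{(\sum_{x\neq0}p_{ix}\delta_x)^2}{1-p_i}\le2\kappa\mu\sum_{x\neq0}p_{ix}\delta_x^2 .$$
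Add the carriers' contributions, sum over $i$ and average over $\Pi$. The two $\Pi$-mixtures are then within $(A+2\kappa\mu D)^{1/2}$ in total variation.

*Step 2: The best surrogate test.* Let $N^\circ$ be the table formed with the true labels $T_i^\circ$. Given $X$, the likelihood ratio of the surrogate mixture to the null law is $\mathcal B(N^\circ)$. Under the null hypothesis, $N^\circ$ has the ideal law given $X$.

By the Neyman–Pearson lemma, $\psi_u=1\{P^\circ(N^\circ)\le u\}$ is most powerful among tests of conditional level $u$. Step 1 shows that the surrogate power of $\psi_\alpha$ is at least $\beta^*-(A+2\kappa\mu D)^{1/2}$.

If $\sigma\le1/3$, the test $\psi_\alpha/h(\sigma)$ has conditional level $\alpha/h(\sigma)$. So, given $X$, the power of $\psi_{\alpha/h(\sigma)}$ is at least $1/h(\sigma)$ times that of $\psi_\alpha$. By (5), and trivially when $\sigma>1/3$, the correction costs at most $3E\sigma=3L\kappa\mu$ in power.

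*Step 3: Comparison of the tables.* Fix $g$. Under $\widetilde P_g$, the table $N^\circ$ has cell means $\lambda^\circ_{xl}=\mu_x\int_{B_l}g_x$. By Theorem 2, its law is within $3\kappa\mu$ of $\mathrm{Poi}_{\lambda^\circ}$.

Under $P_g$ and given $U$, the observed table $N$ has cell means $\lambda_{xl}=\sum_ip_{ix}g_x(U_i)w_{il}$. Its conditional law is within $3(1+\delta)L\kappa\mu$ of $\mathrm{Poi}_\lambda$, again by Theorem 2.

Balance cancels the null part of the difference between the means:
$$\lambda_{xl}-\lambda^\circ_{xl}=\sum_ip_{ix}\{g_x(U_i)-1\}w_{il}-\mu_x\int_{B_l}(g_x-1).$$
Replace $w_{il}$ by $1\{U_i\in B_l\}$ in this expression. Since $\sum_l|w_{il}-1\{U_i\in B_l\}|=2(1-w_{i,T_i^\circ})$, the expected absolute change, summed over $l$, is at most $2\delta_x\mu_x\eta$. What remains is a centered sum of independent terms with variance at most $\kappa\mu_x^2\delta_x^2/L$. Therefore
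$$E\sum_l|\lambda_{xl}-\lambda_{xl}^\circ|\le\delta_x\mu_x(2\eta+\sqrt{L\kappa}). \tag{6}$$

We also have
$$\big(\sqrt{\lambda_{xl}}-\sqrt{\lambda^\circ_{xl}}\big)^2\le2\delta_x|\lambda_{xl}-\lambda^\circ_{xl}| . \tag{7}$$
This is immediate if $\delta_x\ge1/2$. If $\delta_x<1/2$, balance shows that both means lie within $\delta_x\mu_x/L$ of $\mu_x/L$. Their difference is then at most $2\delta_x\mu_x/L$ and their sum is at least $\mu_x/L$, which gives (7).

By (6), (7) and Jensen's inequality, the expected total variation between the two Poisson laws is at most $\{2D(2\eta+\sqrt{L\kappa})\}^{1/2}$.

The balanced rank test applies to $N$ the rule that Step 2 applied to $N^\circ$. Collect the errors from the three steps, and use $3L+3+3(1+\delta)L\le3(3+\delta)L$. ∎
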